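\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\title{Nonlocal Harnack inequalities up to the boundary\\ of arbitrary open sets in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonlinear integro-differential equations in the Heisenberg group, modelled on the fractional $p$-subLaplacian, with measurable kernels. For all $s\in(0,1)$ and $p\in(1,\infty)$ we show that the Harnack inequality with tail of Palatucci and Piccinini holds up to the boundary of an arbitrary open set, once the solution is divided by a torsion function. The constant does not depend on the set. This gives a uniform boundary Harnack principle. For the model operators, quotients of positive solutions have a limit at every boundary point. For $p\ge2$ we obtain a H\"older rate under a mild geometric assumption. The proofs also apply in $\R^N$, where for $p\neq2$ the scale invariant principle was known in sufficiently flat Reifenberg domains with $2<p<2/(1-s)$.

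\medskip
\noindent\textbf{Keywords.} Harnack inequalities, boundary Harnack principle, fractional $p$-Laplacian, Heisenberg group, torsion function.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be any open subset of the Heisenberg group $\Hn$, let $B_R\equiv B_R(\xi_0)$ be any ball, and let $s\in(0,1)$ and $p\in(1,\infty)$. We prove Harnack inequalities for the weak solutions of
\begin{equation}\label{pb}
\begin{cases}
\LL u=f&\text{in }\Omega\cap B_R,\\
u=0&\text{in }B_R\sm\Omega,
\end{cases}
\end{equation}
where $f$ is bounded and
\[
\LL u(\xi)=P.V.\int_{\Hn}|u(\xi)-u(\eta)|^{p-2}\big(u(\xi)-u(\eta)\big)K(\xi,\eta)\dd\eta .
\]
The kernel $K$ is a symmetric Borel function such that
\begin{equation}\label{kernel}
\Lambda^{-1}|\eta^{-1}\circ\xi|^{-Q-sp}\le K(\xi,\eta)\le\Lambda|\eta^{-1}\circ\xi|^{-Q-sp}\qquad\text{for }\xi\ne\eta .
\end{equation}
Here $|\cdot|$ is the Kor\'anyi norm and $Q=2n+2$. The \emph{model kernels} are
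\begin{equation}\label{model}
K(\xi,\eta)=d_{\rm o}(\eta^{-1}\circ\xi)^{-Q-sp}+d_{\rm o}(\xi^{-1}\circ\eta)^{-Q-sp},
\end{equation}
with $d_{\rm o}$ a continuous homogeneous norm. They give exactly the weak formulation used in \cite{PP22}. Precise definitions are in Section~\ref{s2}.

\medskip
The interior case $B_R\subset\Omega$ is well understood. The Harnack inequality with tail is due to Di Castro, Kuusi and Palatucci \cite{DKP14} in $\R^N$ and to Palatucci and Piccinini \cite[Theorem 1.1]{PP22} in $\Hn$. See \cite{DKP16,MPPP} for boundedness and H\"older estimates, and \cite{CY} for Harnack inequalities on metric measure spaces. Boundary Harnack inequalities and Carleson estimates are listed as open problems in \cite{PP22}.

At the boundary, the linear case $p=2$ has a rich theory. Bogdan \cite{Bog} proved the boundary Harnack principle for the fractional Laplacian in Lipschitz domains, and Song and Wu \cite{SW} treated general open sets. Bogdan, Kulczycki and Kwa\'snicki \cite{BKK08} obtained a constant independent of the set, and the existence of boundary limits of quotients. Other linear operators are covered in \cite{BKK15,RS}, and Cao and Chen \cite{CC} proved the uniform principle for measurable kernels on metric measure spaces.

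For $p\ne2$ the results that we know of are Euclidean. In $C^{1,1}$ domains, Iannizzotto, Mosconi and Squassina \cite{IMS,IM} proved the regularity of $u/\mathrm{dist}^s$. Ataei \cite{Ata} proved a Hopf lemma and a global boundary Harnack inequality for solutions with comparable exterior data, with constants depending on the domain. The closest result is due to Nystr\"om \cite{Nys}. He proves the scale invariant boundary Harnack inequality, and the H\"older continuity of quotients, for globally nonnegative fractional $p$-harmonic functions in sufficiently flat Reifenberg domains, when $2\le p<2/(1-s)$. He also leaves open whether a small negative tail can be allowed. For the local $p$-Laplacian, Hara \cite{Har} has recently reached uniform domains.

\medskip
Our statements involve three quantities. The first is the nonlocal tail of \cite{DKP14,PP22},
\[
\Tail(u;\xi_0,R):=\Big(R^{sp}\int_{\Hn\sm B_R}|u(\eta)|^{p-1}|\eta^{-1}\circ\xi_0|^{-Q-sp}\dd\eta\Big)^{\frac1{p-1}} .
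\]
The second is the weighted mean
\begin{equation}\label{defT}
\T(u;r)\equiv\T(u;\xi_0,r):=\Big(\int_{\Hn}|u|^{p-1}\dd\mu_r\Big)^{\frac1{p-1}},\qquad
\dd\mu_r:=\frac{r^{sp}\dd\eta}{(r+|\eta^{-1}\circ\xi_0|)^{Q+sp}},
\end{equation}
which is comparable to $(\fint_{B_r}|u|^{p-1})^{1/(p-1)}+\Tail(u;\xi_0,r)$. The third is the \emph{torsion function} $\tau_r$, the weak solution of
\begin{equation}\label{torsion}
\LL\tau_r=r^{-sp}\ \text{ in }\Omega\cap B_{2r},\qquad \tau_r=0\ \text{ in }\Hn\sm(\Omega\cap B_{2r}).
\end{equation}
It is positive in $\Omega\cap B_{2r}$. Our main result is the following.

\begin{theorem}[\textbf{Harnack inequality up to the boundary}]\label{main}
Let $s\in(0,1)$, $p\in(1,\infty)$, and let $\Omega\subset\Hn$ be any open set. Let $u$ be a weak solution of \eqref{pb} with $u\ge0$ in $B_R$. If $6r\le R$ and $\Omega\cap B_r\neq\emptyset$, then
\[
\sup_{\Omega\cap B_r}\frac u{\tau_r}\le c\inf_{\Omega\cap B_r}\frac u{\tau_r}
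+c\Big(\frac rR\Big)^{\frac{sp}{p-1}}\Tail(u_-;\xi_0,R)+c\,r^{\frac{sp}{p-1}}\|f\|_{L^\infty(\Omega\cap B_R)}^{\frac1{p-1}},
\]
where $c$ depends only on $n,s,p,\Lambda$.
\end{theorem}

If $B_R\subset\Omega$, the second condition in \eqref{pb} is void and $c^{-1}\le\tau_r\le c$ in $B_r$; see \eqref{tauball}. In that case Theorem~\ref{main} reduces to \cite[Theorem 1.1]{PP22}, of which we obtain a new proof. The theorem combines two one-sided estimates.

\begin{theorem}[\textbf{Weak Harnack and Carleson-type estimates}]\label{halves}
Let $s,p,\Omega$ be as above, let $6r\le R$, and let $u\ge0$ in $B_R$. Set
\[
F:=\big(r^{sp}\|f\|_{L^\infty(\Omega\cap B_R)}\big)^{\frac1{p-1}},\qquad
\mathcal R:=(r/R)^{\frac{sp}{p-1}}\Tail(u_-;\xi_0,R)+F .
\]
There is $c=c(n,s,p,\Lambda)$ such that:
\begin{itemize}
\item[\rm(i)] if $\LL u\ge f$ in $\Omega\cap B_R$, then $u\ge\big(c^{-1}\T(u_+;r)-\mathcal R\big)\tau_r$ in $B_r$;
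\item[\rm(ii)] if $\LL u\le f$ in $\Omega\cap B_R$ and $u$ vanishes on $B_R\sm\Omega$, then $u\le c\big(\T(u_+;r)+F\big)\tau_r$ in $B_r$.
\end{itemize}
\end{theorem}

By a \emph{positive solution in $B_R$} we mean a weak solution of \eqref{pb} with $f=0$ which is nonnegative in $\Hn$ and is not zero almost everywhere.

\begin{cor}[\textbf{Uniform boundary Harnack principle}]\label{bhp}
If $u,v$ are positive solutions in $B_R$ and $6r\le R$, then
\[
c^{-1}\frac{\T(u;r)}{\T(v;r)}\le\frac uv\le c\,\frac{\T(u;r)}{\T(v;r)}\quad\text{in }\Omega\cap B_r,\qquad c=c(n,s,p,\Lambda).
\]
\end{cor}

When $p\ne2$ the difference of two solutions is not a solution, so Corollary~\ref{bhp} cannot be iterated to give continuity of $u/v$. The method of proof does give it. For $\xi_0\in\overline\Omega$ and $0<t\le1/3$ put
\[
\omega(r):=\frac{\sup_{\Omega\cap B_r}u/v}{\inf_{\Omega\cap B_r}u/v}-1,\qquad
\varpi(t):=\sup\Big\{\Big|\frac{K(\xi,\eta)}{K(\xi_0,\eta)}-1\Big|:\ |\xi_0^{-1}\circ\xi|<t\,|\xi_0^{-1}\circ\eta|\Big\}.
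\]
For the model kernels, homogeneity and the uniform continuity of $d_{\rm o}$ on compact sets give $\varpi(t)\to0$ as $t\to0$. For $d_{\rm o}=|\cdot|$ the triangle inequality gives $\varpi(t)\le ct$.

\begin{theorem}[\textbf{Continuity of the quotient}]\label{quot}
Let $\xi_0\in\overline\Omega$, let $u,v$ be positive solutions in $B_R$, and let $6r\le R$.
\begin{itemize}
\item[\rm(a)] If $0<t\le1/6$ and $6r\le Re^{-1/t^3}$, then $\omega(r)\le c\,(t^\alpha+\varpi(2t))$. In particular, for the model kernels $u/v$ has a finite positive limit at $\xi_0$, with a rate independent of $\Omega$.
\item[\rm(b)] Suppose that, for some $\kappa>0$ and all $\rho\le R$, the set $\Omega\cap B_\rho$ contains a ball of radius $\kappa\rho$. Then $\omega(r)\le c\,(\log(R/r))^{-\alpha}$.
\item[\rm(c)] Suppose in addition that $p\ge2$ and $|B_\rho\sm\Omega|\ge\kappa|B_\rho|$ for all $\rho\le R$. Then $\omega(r)\le c\,(r/R)^\alpha$.
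\end{itemize}
The positive constants $c,\alpha$ depend only on $n,s,p,\Lambda$ and, in {\rm(b)} and {\rm(c)}, on $\kappa$.
\end{theorem}

\begin{cor}[\textbf{Liouville property}]\label{liou}
Let $\Omega$ be any open set. If $u$ and $v$ are positive solutions in every ball, then $u$ is a constant multiple of $v$.
\end{cor}

We use only a left invariant homogeneous distance and the scaling of the Haar measure. Hence all the results hold, with the same proofs, in every Carnot group, and in $\R^N$ with $Q=N$. The geometric assumptions in (c) hold at the boundary points of Lipschitz, NTA and sufficiently flat Reifenberg domains.

\medskip
The main difficulty is Theorem~\ref{halves}(ii). For linear operators with regular kernels one adds a cut-off function to a solution, as in \cite{BKK15,RS}. Here the effect of such a perturbation on $\LL u$ is not bounded. Linearization, as in \cite{Nys}, leads to a degenerate kernel, whose control there requires flatness and $C^{1,\alpha}$ regularity.

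We prove instead a comparison principle which needs no ordering outside the ball (Proposition~\ref{comp}). Roughly, if $\LL u\le\LL v-\theta$ and $u-v$ is small in terms of $\theta$, then $u\le v$ in a smaller ball. It uses no coercivity of the linearized operator. The reason is that the error in a suitable Caccioppoli inequality contains the \emph{product} of the values of $(u-v)_+$ at two points, and this alone gives a superlinear iteration.

Several ideas come from earlier work. The factorization $u\approx\T(u;r)\tau_r$, and the alternative between accessible and inaccessible points behind Theorem~\ref{quot}(a), come from the linear theory in \cite{BKK08}. The iteration for (c) follows the pattern of \cite{Bog,RS}. Torsion functions serve as lower barriers for $p\neq2$ in \cite{IMS,Ata}. In the local case, Hara \cite{Har} also tests the difference of two equations with a positive part and uses a Hardy-type inequality; his iteration rests on a weighted Sobolev inequality obtained from Harnack chains.

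\medskip
\emph{Further developments.} We do not obtain a H\"older rate in Theorem~\ref{quot}(c) for $p<2$, and we do not know whether it holds for measurable kernels. We also make no claim on the constants as $s\to1$. The local analogue of Corollary~\ref{bhp} fails in disconnected sets, so a stable version would need assumptions on $\Omega$.

\medskip
\emph{Organization of the paper.} Section~\ref{s2} fixes the setting. Section~\ref{s3} contains a supremum estimate and the comparison principle. The Harnack estimates are proved in Section~\ref{s4}, and the results on quotients in Section~\ref{s5}.

\section{Preliminaries}\label{s2}

Unless otherwise stated, $c\ge1$ denotes a constant depending only on $n,s,p,\Lambda$, whose value may vary. Suprema and infima are essential, and inequalities between Sobolev functions hold almost everywhere. We write
\[
J(t):=|t|^{p-2}t,\qquad\gamma:=\min\{1,p-1\},\qquad Du(\xi,\eta):=u(\xi)-u(\eta),\qquad \dd\nu:=\tfrac12K(\xi,\eta)\dd\xi\dd\eta .
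\]

\subsection{The Heisenberg group}
The group $\Hn$ is $\R^n\times\R^n\times\R$ with the product
\[
(x,y,t)\circ(x',y',t')=(x+x',\,y+y',\,t+t'+2\langle y,x'\rangle-2\langle x,y'\rangle)
\]
and the dilations $\Phi_r(x,y,t)=(rx,ry,r^2t)$. The Kor\'anyi norm is $((|x|^2+|y|^2)^2+t^2)^{1/4}$, and $d(\xi,\eta):=|\eta^{-1}\circ\xi|$ is a distance \cite{Cyg}. Its balls have Lebesgue measure $|B_r|=|B_1|r^Q$. Thus the total mass of $\mu_r$ is finite and independent of $r$, and the means $\T(u;r)$ at comparable radii are comparable.

The change of variables $\xi\mapsto\xi_0\circ\Phi_r(\xi)$ preserves the class of kernels \eqref{kernel} and multiplies $f$ by $r^{sp}$. We use it to reduce to $\xi_0=0$ and to a fixed radius.

\subsection{The fractional setting}
The space $W^{s,p}(U)$ consists of the $u\in L^p(U)$ with $\iint_{U\times U}|Du|^p\dd\nu<\infty$, and $W^{s,p}_0(U)$ is the closure of $C_0^\infty(U)$ in $W^{s,p}(\Hn)$. For a ball $B$, let $\W(B)$ be the set of measurable $u:\Hn\to\R$ with $u\in W^{s,p}_{\rm loc}(B)$ and $\T(u;1)<\infty$. If $u\in\W(B)$ and $\psi\in W^{s,p}(\Hn)$ has compact support in $B$, the integral
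\[
\E(u,\psi):=\iint J(Du)\,D\psi\dd\nu
\]
converges absolutely. A \emph{cut-off in $B$} is a $d$-Lipschitz function $\phi:\Hn\to[0,1]$ with compact support in $B$.

\begin{defn}
Let $u\in\W(B)$ and $f\in L^\infty(\Omega\cap B)$. We write $\LL u\le f$ in $\Omega\cap B$ if $\E(u,\psi)\le\int f\psi$ for all nonnegative $\psi\in W_0^{s,p}(\Omega)$ with compact support in $B$. The relations $\ge$ and $=$ are defined likewise. We say that $u$ \emph{vanishes on $B\sm\Omega$} if $\phi u\in W^{s,p}_0(\Omega)$ for every cut-off $\phi$ in $B$. A \emph{weak solution} of \eqref{pb} is a function $u\in\W(B_R)$ which satisfies $\LL u=f$ in $\Omega\cap B_R$ and vanishes on $B_R\sm\Omega$.
\end{defn}

Our test functions are admissible by the following standard facts. The space $W^{s,p}_{\rm loc}$ is stable under truncations, products of bounded elements, and multiplication by cut-offs. By mollification, a function in $W^{s,p}(\Hn)$ with compact support in $U$ lies in $W_0^{s,p}(U)$. Hence multiplication by a cut-off in $B$ maps $W_0^{s,p}(\Omega)$ into $W^{s,p}_0(\Omega\cap B)$. Finally,
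\begin{equation}\label{ideal}
\psi\in W^{s,p}(\Hn),\quad 0\le\psi\le\varphi\in W_0^{s,p}(U)\quad\Longrightarrow\quad\psi\in W_0^{s,p}(U).
\end{equation}
Indeed, if $\varphi_j\in C_0^\infty(U)$ tend to $\varphi$, the functions $\min\{\psi,(\varphi_j)_+\}$ are bounded in $W_0^{s,p}(U)$ and tend to $\psi$ in $L^p$.

We also need an elementary Faber--Krahn inequality; compare \cite[Lemma 6.1]{DPV}. If $\varphi$ vanishes outside a set $E$ of finite measure, then
\begin{equation}\label{FK}
\int|\varphi|^p\le c\,|E|^{sp/Q}\iint|D\varphi|^p\dd\nu .
\end{equation}
To see this, choose $\rho$ with $|B_\rho|=2|E|$ and note that $\int_{B_\rho(\xi)\sm E}K(\xi,\eta)\dd\eta\ge\Lambda^{-1}\rho^{-Q-sp}|E|$ for all $\xi$.

By \eqref{FK}, the strictly convex functional $\frac1p\E(\varphi,\varphi)-r^{-sp}\int\varphi$ has a unique minimizer in $W_0^{s,p}(\Omega\cap B_{2r})$. This is the function $\tau_r$ in \eqref{torsion}. It is nonnegative, since replacing $\varphi$ by $|\varphi|$ does not increase the functional.

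Next we record the effect of a truncation. Let $u\in\W(B_{3r})$ be bounded in $B_{3r}$. For test functions $\psi$ supported in $B_{2r}$, the symmetry of $K$ gives
\begin{equation}\label{trunc}
\begin{gathered}
\E(u\chi_{B_{3r}},\psi)=\E(u,\psi)+\int\psi\,G_ru,\\
G_ru(\xi):=\int_{\Hn\sm B_{3r}}\big[J(u(\xi))+J(u(\eta)-u(\xi))\big]K(\xi,\eta)\dd\eta .
\end{gathered}
\end{equation}
By the triangle inequality,
\begin{equation}\label{Kmu}
c^{-1}\dd\mu_r(\eta)\le r^{sp}K(\xi,\eta)\dd\eta\le c\dd\mu_r(\eta)\qquad\text{for }\xi\in B_{2r},\ \eta\notin B_{3r}.
\end{equation}
The first inequality in \eqref{Kmu} holds also for $\eta\in B_{3r}$.

\subsection{Technical tools}
For real $a\neq b$ and some $c_p=c_p(p)$ we have the classical inequalities
\begin{align}
c_p^{-1}(|a|+|b|)^{p-2}&\le\frac{J(a)-J(b)}{a-b}\le c_p(|a|+|b|)^{p-2},\label{J1}\\
|J(a)-J(b)|&\le c_p|a-b|^\gamma(|a|+|b|)^{p-1-\gamma}.\label{J2}
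\end{align}

\begin{lemma}\label{alg}
If $z_1\ge z_2\ge0$ and $\phi_1,\phi_2\in[0,1]$, then
\[
(z_1-z_2)^{p-1}(z_1\phi_1^p-z_2\phi_2^p)\ge c^{-1}|z_1\phi_1-z_2\phi_2|^p-c\,z_1^{p-1}z_2|\phi_1-\phi_2|^p .
\]
\end{lemma}
\begin{proof}
Put $t=z_1-z_2$ and $\sigma=|\phi_1-\phi_2|$. We have $\phi_2^p-\phi_1^p\le c(\phi_1^{p-1}\sigma+\sigma^p)$. By Young's inequality the left side is therefore at least
\[
(t\phi_1)^p-c(t\phi_1)^{p-1}z_2\sigma-c\,t^{p-1}z_2\sigma^p\ge\tfrac12(t\phi_1)^p-c\,z_1^{p-1}z_2\sigma^p .
\]
To conclude, use $|z_1\phi_1-z_2\phi_2|\le t\phi_1+z_2\sigma$.
\end{proof}

\begin{lemma}[{\cite[Lemmas 7.1 and 6.1]{Giu}}]\label{iter}
{\rm(i)} Let $Y_j\ge0$ satisfy $Y_{j+1}\le Cb^jY_j^{1+\beta}$, with $C,\beta>0$ and $b>1$. If $Y_0\le C^{-1/\beta}b^{-1/\beta^2}$, then $Y_j\to0$.

{\rm(ii)} Let $S\ge0$ be bounded on $[t_0,t_1]$, and let $S(t)\le\frac12S(t')+C(t'-t)^{-\beta}$ whenever $t_0\le t<t'\le t_1$. Then $S(t_0)\le c(\beta)\,C(t_1-t_0)^{-\beta}$.
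\end{lemma}

\section{A supremum estimate and a local comparison principle}\label{s3}

\subsection{Boundedness up to the boundary}
The next lemma is a variant of known estimates \cite{DKP16,MPPP}. We include the proof, since we need it with a datum and with constants independent of $\Omega$.

\begin{lemma}\label{sup}
Let $u\in\W(B_{2r})$ satisfy $\LL u\le r^{-sp}F^{p-1}$ in $\Omega\cap B_{2r}$ for a constant $F\ge0$, and let $u_+$ vanish on $B_{2r}\sm\Omega$. Put $P=\T(u_+;r)+F$ and $\ell=(p-1)Q/(sp^2)$. Then
\begin{align}
\sup_{B_r}u&\le\delta P+c\,\delta^{-\ell}\Big(\fint_{B_{2r}}u_+^p\Big)^{1/p}\qquad\text{for all }\delta\in(0,1],\label{sup1}\\
\sup_{B_r}u&\le cP.\label{sup2}
\end{align}
\end{lemma}

\begin{proof}
Let $r=1$ and $\xi_0=0$; we may assume $P>0$. For \eqref{sup1} we may also assume $u_+\in L^p(B_2)$. Fix $k\ge\delta P$ and set
\[
k_j=(1-2^{-j})k,\qquad r_j=1+2^{-j},\qquad Y_j=k^{-p}\int_{B_{r_j}}(u-k_j)_+^p .
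\]
Let $z=(u-k_{j+1})_+$. Let $\phi$ be a cut-off which equals $1$ in $B_{r_{j+1}}$, vanishes outside $B_{(r_j+r_{j+1})/2}$, and has Lipschitz constant $2^{j+2}$. We test with $z\phi^p$, and use $J(Du)D(z\phi^p)\ge J(Dz)D(z\phi^p)$, Lemma~\ref{alg} and the symmetry of $\nu$. This gives
\[
\iint|D(z\phi)|^p\dd\nu\le c\iint\big(z(\xi)^p+z(\xi)z(\eta)^{p-1}\big)(D\phi)_+^p\dd\nu+cF^{p-1}\int_{B_{r_j}}z .
\]
In the double integral on the right, $\phi(\xi)>0$. If $\eta\in B_{r_j}$, we use $z(\xi)z(\eta)^{p-1}\le z(\xi)^p+z(\eta)^p$. If $\eta\notin B_{r_j}$, we use $K\le c2^{j(Q+sp)}(1+|\eta|)^{-Q-sp}$. Since $\int|D\phi|^pK\dd\eta\le c2^{jp}$ for every $\xi$, we find
\[
\iint|D(z\phi)|^p\dd\nu\le c\,2^{j(Q+p)}\int_{B_{r_j}}\big(z^p+P^{p-1}z\big).
\]
Where $z>0$ we have $u-k_j\ge2^{-j-1}k$. Therefore
\[
\int_{B_{r_j}}z\le2^{(j+1)(p-1)}kY_j,\qquad|B_{r_j}\cap\{z>0\}|\le2^{(j+1)p}Y_j .
\]
Now \eqref{FK} yields $Y_{j+1}\le c\,\delta^{1-p}b^jY_j^{1+sp/Q}$ with $b=b(n,s,p)$. By Lemma~\ref{iter}(i), $Y_j\to0$ if $k=\delta P+c\delta^{-\ell}\|u_+\|_{L^p(B_2)}$. This proves \eqref{sup1}.

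By \eqref{sup1} and a covering, $S(t):=\sup_{B_t}u_+$ is finite for $t\le3/2$. Let $1\le t<t'\le3/2$, $\rho=(t'-t)/2$ and $\xi_1\in B_t$. Both $\T(u_+;\xi_1,\rho)^{p-1}$ and $\fint_{B_{2\rho}(\xi_1)}u_+^{p-1}$ are at most $c\rho^{-Q}P^{p-1}$. Applying \eqref{sup1} with $\delta=1$ in the balls $B_{2\rho}(\xi_1)$, we get
\[
S(t)\le c\rho^{-\frac Q{p-1}}P+c\,S(t')^{1/p}\big(\rho^{-Q}P^{p-1}\big)^{1/p}\le\tfrac12S(t')+c\rho^{-\frac Q{p-1}}P .
\]
Lemma~\ref{iter}(ii) gives \eqref{sup2}.
\end{proof}

In particular, there is $c_0=c_0(n,s,p,\Lambda)\ge1$ such that
\begin{equation}\label{taubound}
0\le\tau_r\le c_0 .
\end{equation}
Indeed, testing with $\tau_1$ and using \eqref{FK} gives $\|\tau_1\|_{L^p}\le c$. Then \eqref{sup2} applies with radius $2$ and with $\Omega\cap B_2$ in place of $\Omega$. The general case follows by scaling.

\subsection{Comparison without exterior ordering}
The following is the main tool of the paper.

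\begin{prop}[\textbf{Local comparison principle}]\label{comp}
There is $\eps_0=\eps_0(n,s,p,\Lambda)>0$ with the following property. Let $u,v\in\W(B_2)$ satisfy $0\le u,v\le1$ in $\Hn$, and let $u$ vanish on $B_2\sm\Omega$. Let $\LL u\le g$ and $\LL v=h$ in $\Omega\cap B_2$, where $g,h$ are bounded and $g,h\le1$. Suppose that, for some $\theta>0$,
\[
h-g\ge\theta\ \text{ in }\Omega\cap B_2\cap\{u>v\},\qquad (u-v)_+^\gamma\le\eps_0\theta\ \text{ in }\Hn .
\]
Then $u\le v$ in $B_1$.
\end{prop}

The proof rests on two lemmata. The first is a pointwise inequality. When $p>2$, the term $I_2$ below absorbs the large increments of $u$ and $v$.

\begin{lemma}\label{point}
Let $u,v,\phi:\Hn\to[0,1]$ and $z=(u-v)_+$. Put
\[
I_1=\big(J(Du)-J(Dv)\big)D(z\phi^p),\qquad I_2=J(Du)D(uz^2\phi^p)+J(Dv)D(vz^2\phi^p).
\]
Let $b_p=0$ if $p\le2$ and $b_p=1/(4c_p)$ if $p>2$. Then, at every pair $(\xi,\eta)$,
\[
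I_1+b_pI_2\ge-c(p)\,z(\xi)z(\eta)^\gamma|D\phi|^p .
\]
\end{lemma}

\begin{proof}
Both $I_1$ and $I_2$ are symmetric in $(\xi,\eta)$. We denote the values at the two points by the indices $1,2$, in an order to be chosen. Put $a=u_1-u_2$, $b=v_1-v_2$ and $\sigma=|\phi_1-\phi_2|$.

\emph{The case $p\le2$.} Choose the order so that $a\ge b$; then $z_1\ge z_2$. If $z_2=0$, then $I_1\ge0$. Otherwise $a-b=z_1-z_2$, and \eqref{J2} gives $J(a)-J(b)=W(z_1-z_2)^{p-1}$ with $0\le W\le c_p$. By Lemma~\ref{alg}, $I_1\ge-cz_1^{p-1}z_2\sigma^p$. Since $z_1^{p-1}z_2\le z_1z_2^{p-1}$, the claim holds whichever of the two points is $\xi$.

\emph{The case $p>2$.} Put $\varphi_i=z_i\phi_i^{p/2}$ and choose the order so that $\varphi_1\ge\varphi_2$. Put $H=|a|+|b|\le2$. Since $z$ is the positive part of $u-v$,
\[
(a-b)(z_1\phi_1^p-z_2\phi_2^p)\ge(z_1-z_2)(z_1\phi_1^p-z_2\phi_2^p)=(\varphi_1-\varphi_2)^2-z_1z_2\big(\phi_1^{p/2}-\phi_2^{p/2}\big)^2 .
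\]
Hence, by \eqref{J1},
\begin{equation}\label{I1}
I_1\ge c_p^{-1}H^{p-2}(\varphi_1-\varphi_2)^2-c_pH^{p-2}z_1z_2\big(\phi_1^{p/2}-\phi_2^{p/2}\big)^2 .
\end{equation}
Next, $u_1\varphi_1^2-u_2\varphi_2^2=a\varphi_1^2+u_2(\varphi_1^2-\varphi_2^2)$ and $0\le u_2\le1$. Thus
\[
J(a)(u_1\varphi_1^2-u_2\varphi_2^2)\ge|a|^p\varphi_1^2-2|a|^{p-1}\varphi_1(\varphi_1-\varphi_2)\ge\tfrac12|a|^p\varphi_1^2-2|a|^{p-2}(\varphi_1-\varphi_2)^2 .
\]
Adding the same inequality for $v$, we get
\begin{equation}\label{I2}
I_2\ge2^{-p}H^p\varphi_1^2-4H^{p-2}(\varphi_1-\varphi_2)^2 .
\end{equation}
Let $\phi_*=\min\{\phi_1,\phi_2\}$. Then $\varphi_1^2\ge\varphi_1\varphi_2\ge z_1z_2\phi_*^p$ and $(\phi_1^{p/2}-\phi_2^{p/2})^2\le c(\phi_*^{p-2}\sigma^2+\sigma^p)$. From \eqref{I1}, \eqref{I2} and $H\le2$,
\[
I_1+b_pI_2\ge z_1z_2\Big[2^{-p}b_p(H\phi_*)^p-c(H\phi_*)^{p-2}\sigma^2-c\sigma^p\Big].
\]
By Young's inequality the bracket is at least $-c\sigma^p$.
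\end{proof}

The second lemma involves no equation.

\begin{lemma}\label{real}
There is $\eps_1=\eps_1(n,s,p,\Lambda)>0$ with the following property. Let $z:\Hn\to[0,1]$ be measurable, and suppose that
\begin{equation}\label{hyp}
\int z\phi^p\le\eps_1\iint z(\xi)z(\eta)^\gamma(D\phi)_+^p\dd\nu
\end{equation}
for every cut-off $\phi$ in $B_2$. Then $z=0$ almost everywhere in $B_1$.
\end{lemma}

\begin{proof}
Fix $\xi_1\in B_1$ and put
\[
\rho_j=2^{-j},\qquad B^j=B_{\rho_j}(\xi_1),\qquad Y_j=\fint_{B^j}z,\qquad\beta=\tfrac12\min\Big\{\gamma,\frac{p-sp}Q\Big\}.
\]
Let $\phi$ be a cut-off which equals $1$ in $B^{j+1}$, vanishes outside $B_{3\rho_j/4}(\xi_1)$, and has Lipschitz constant $4/\rho_j$. Only points $\xi$ with $\phi(\xi)>0$ contribute to \eqref{hyp}. Fix such a point. Since $z^{\gamma/\beta}\le z$ and $Q\beta<p-sp$, H\"older's inequality gives
\[
\int_{B^j}z(\eta)^\gamma(D\phi)_+^pK\dd\eta\le\frac c{\rho_j^{p}}\Big(\int_{B^j}z\Big)^\beta\Big(\int_{B_{2\rho_j}(\xi)}d(\xi,\eta)^{\frac{p-sp-Q}{1-\beta}}\dd\eta\Big)^{1-\beta}\le c\rho_j^{-sp}Y_j^\beta .
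\]
For $\eta\notin B^j$ we have $D\phi=\phi(\xi)$ and $d(\xi,\eta)\ge d(\xi_1,\eta)/4$. We split $\Hn\sm B^j$ into $\Hn\sm B^0$ and the annuli $B^i\sm B^{i+1}$, $0\le i<j$. Jensen's inequality and $Y_i^\gamma\le Y_i^\beta$ give
\[
\int_{\Hn\sm B^j}z(\eta)^\gamma(D\phi)_+^pK\dd\eta\le c\,\phi(\xi)^p\Big(1+\sum_{i<j}\rho_i^{-sp}Y_i^\beta\Big).
\]
Thus, for some $c_1=c_1(n,s,p,\Lambda)$,
\begin{equation}\label{rec}
\int z\phi^p\le c_1\eps_1\,\rho_j^{-sp}Y_j^\beta\int_{B^j}z+c_1\eps_1\Big(1+\sum_{i<j}\rho_i^{-sp}Y_i^\beta\Big)\int z\phi^p .
\end{equation}
Let $N=(1+sp)/\beta$, and choose $\eps_1$ with $c_1\eps_1\le\min\{1/6,\,2^{-N-Q-1}\}$. We claim that $Y_j\le\rho_j^N$ for all $j$. This holds for $j=0$. If it holds for all $i\le j$, then $\rho_i^{-sp}Y_i^\beta\le\rho_i$ for these $i$. The last term of \eqref{rec} is then at most half of the left side, so
\[
\int_{B^{j+1}}z\le2c_1\eps_1\int_{B^j}z .
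\]
Hence $Y_{j+1}\le2^{-N}Y_j$, which proves the claim. So $Y_j\to0$ for every $\xi_1\in B_1$, and Lebesgue's differentiation theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comp}]
Let $z=(u-v)_+$ and let $\phi$ be a cut-off in $B_2$. The functions $z\phi^p$, $uz^2\phi^p$ and $vz^2\phi^p$ belong to $W^{s,p}(\Hn)$ and lie between $0$ and $\phi u$. By \eqref{ideal} they are admissible test functions. Therefore
\[
\iint I_1\dd\nu\le-\theta\int z\phi^p,\qquad\iint I_2\dd\nu\le2\int z^2\phi^p .
\]
Since $I_1+b_pI_2$ is symmetric, we may apply Lemma~\ref{point} with each pair ordered so that $\phi(\xi)\ge\phi(\eta)$. We obtain
\[
\theta\int z\phi^p\le2b_p\int z^2\phi^p+c\iint z(\xi)z(\eta)^\gamma(D\phi)_+^p\dd\nu .
\]
If $p\le2$, the first term on the right is absent. If $p>2$, then $z\le\eps_0\theta$, and that term is absorbed on the left for small $\eps_0$. Hence the function $z/(\eps_0\theta)^{1/\gamma}$, which takes values in $[0,1]$, satisfies \eqref{hyp} with the constant $c\eps_0$. If $c\eps_0\le\eps_1$, Lemma~\ref{real} gives $z=0$ in $B_1$.
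\end{proof}

\section{Proofs of the Harnack estimates up to the boundary}\label{s4}

\subsection{Proof of Theorem~\ref{halves}}
We may assume $r=1$ and $\xi_0=0$, and we write $\tau=\tau_1$.

\begin{proof}[Proof of {\rm(i)}]
Let $\lambda>0$ and suppose that $\psi:=(\lambda\tau-u_+)_+$ is not zero almost everywhere. We shall show that
\begin{equation}\label{goal}
\T(u_+;1)\le c(\lambda+\mathcal R).
\end{equation}
This implies $u\ge\lambda\tau$ in $B_1$ whenever $0<\lambda<c^{-1}\T(u_+;1)-\mathcal R$, which is the assertion.

By \eqref{ideal}, $\psi\in W_0^{s,p}(\Omega\cap B_2)$. Where $\psi>0$ we have $0\le u\le c_0\lambda$, by \eqref{taubound}. Since $u=u_+$ in $B_R$,
\[
\E(u,\psi)-\E(u_+,\psi)\le\int\psi(\xi)\int_{\Hn\sm B_R}\big(c_0\lambda+u_-(\eta)\big)^{p-1}K\dd\eta\dd\xi\le c(\lambda+\mathcal R)^{p-1}\int\psi .
\]
Put $I=\big(J(\lambda D\tau)-J(Du_+)\big)D\psi$. The equation for $\tau$ and the inequality for $u$ now give
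\begin{equation}\label{up}
\iint I\dd\nu=\E(\lambda\tau,\psi)-\E(u_+,\psi)\le c(\lambda+\mathcal R)^{p-1}\int\psi .
\end{equation}
By the monotonicity of $J$, $I\ge0$ everywhere. Let $S=\{u_+>4c_0\lambda\}$; on this set $\psi=0$. If $\psi(\xi)>0$ and $\eta\in S$, then $-Du_+\ge\frac34u_+(\eta)$ and $\lambda|D\tau|\le\frac14u_+(\eta)$. Hence $I\ge c^{-1}u_+(\eta)^{p-1}\psi(\xi)$. By the first inequality in \eqref{Kmu},
\begin{equation}\label{low}
\iint I\dd\nu\ge c^{-1}\int_Su_+^{p-1}\dd\mu_1\int\psi .
\end{equation}
Since $u_+\le4c_0\lambda$ outside $S$, \eqref{up} and \eqref{low} give \eqref{goal}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $P=\T(u_+;1)+F$; we may assume $P>0$. By \eqref{sup2} with radius $3$, $u\le cP$ in $B_3$. Put $\tilde u=u\chi_{B_3}$. For $\xi\in B_2$ we have $J(u(\eta)-u(\xi))\le u_+(\eta)^{p-1}$. So \eqref{trunc} and \eqref{Kmu} give, for some $c_2=c_2(n,s,p,\Lambda)$,
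\[
0\le\tilde u\le c_2P\ \text{ in }\Hn,\qquad\LL\tilde u\le(c_2P)^{p-1}\ \text{ in }\Omega\cap B_2 .
\]
Let $\theta=c_0^{1-p}/2$, and fix $\eps\in(0,1)$ with $\eps^{p-1}\le\theta$ and $\eps^\gamma\le\eps_0\theta$. Proposition~\ref{comp} applies to the functions $\eps\tilde u/(c_2P)$ and $\tau/c_0$, with $g=\theta$ and $h=2\theta$. It gives $u\le c_2(\eps c_0)^{-1}P\tau$ in $B_1$.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{bhp}}
Apply Theorem~\ref{halves}(ii) with $\Omega=\Hn$, $u\equiv1$ and $f=0$. Together with \eqref{taubound}, this shows that
\begin{equation}\label{tauball}
c^{-1}\le\tau_r\le c\ \text{ in }B_r\qquad\text{whenever }B_{2r}\subset\Omega .
\end{equation}
Consequently, if $\LL u\ge0$ and $u\ge0$ in a whole ball $B_{6r}$, Theorem~\ref{halves}(i) gives
\begin{equation}\label{weakint}
\T(u_+;r)\le c\inf_{B_r}u+c\,\T(u_-;r).
\end{equation}
For a general $\Omega$, apply \eqref{weakint} to $\tau_r$ in small balls contained in $\Omega\cap B_{2r}$. It follows that $\tau_r>0$ in this set. Theorem~\ref{halves} now gives
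\[
\sup_{\Omega\cap B_r}\frac u{\tau_r}\le c\,\T(u_+;r)+cF\le c\inf_{\Omega\cap B_r}\frac u{\tau_r}+c\,\mathcal R,
\]
which is Theorem~\ref{main}. For a positive solution we have $\mathcal R=0$, so $c^{-1}\T(u;r)\tau_r\le u\le c\,\T(u;r)\tau_r$ in $B_r$. Corollary~\ref{bhp} follows. \qed

\section{The quotient of two positive solutions}\label{s5}

In this section $u,v$ are positive solutions in $B_R$. We normalize so that $\xi_0=0\in\overline\Omega$, $R=6$ and $\T(u;1)=\T(v;1)=1$. By Corollary~\ref{bhp} there is $c_*=c_*(n,s,p,\Lambda)\ge2$ with
\begin{equation}\label{cstar}
c_*^{-1}v\le u\le c_*v\quad\text{in }B_1 .
\end{equation}
Thus, for $r\le1$, $\omega(r)$ is bounded and comparable to the oscillation of $u/v$ in $\Omega\cap B_r$. Put
\[
T_r:=\T(v;r),\qquad M(r):=r^{-sp}T_r^{p-1}=\int\frac{v(\eta)^{p-1}\dd\eta}{(r+|\eta|)^{Q+sp}} .
\]
The function $M$ is continuous and strictly decreasing, $M(1)=1$, and $M(r/6)\le6^{Q+sp}M(r)$.

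For $r\le1$ we have $\int_{\Hn\sm B_1}u^{p-1}\dd\mu_r\le cr^{sp}\le cT_r^{p-1}$. With \eqref{cstar} this gives $\T(u;r)\le cT_r$, and the roles of $u$ and $v$ can be exchanged. Using also \eqref{sup2}, we have
\begin{equation}\label{size}
c^{-1}T_r\le\T(u;r)\le cT_r\quad(r\le1),\qquad\sup_{B_{6r}}(u+v)\le cT_r\quad(r\le1/6).
\end{equation}
For $r\le\rho/2$ and $\rho\le1$ we also have
\begin{align}
\int_{\Hn\sm B_\rho}(u+v)^{p-1}\dd\mu_r&\le c\,\frac{M(\rho)}{M(r)}\,T_r^{p-1},\label{out}\\
\int_{B_\rho}(u+v)^{p-1}\dd\mu_r&\le c\,r^{sp}\big(M(r)-M(\rho)\big).\label{in}
\end{align}
Indeed, the ratio $(r+|\eta|)/(\rho+|\eta|)$ is at least $1/2$ outside $B_\rho$ and at most $3/4$ in $B_\rho$.

\subsection{Reduction of the oscillation}
We first restate Proposition~\ref{comp} at the scale $r$.

\begin{lemma}\label{scaled}
Let $r\le1/6$ and $0<\lambda\le\bar\lambda$, and let $(u_1,u_2)$ be $(u,\lambda v)$ or $(\lambda v,u)$. There is $\eps_2=\eps_2(n,s,p,\Lambda,\bar\lambda)>0$ such that, if for some $\theta>0$
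\[
G_ru_2-G_ru_1\ge\theta M(r)\ \text{ in }B_{2r}\cap\{u_1>u_2\},\qquad(u_1-u_2)_+^\gamma\le\eps_2\theta\,T_r^\gamma\ \text{ in }B_{3r},
\]
then $u_1\le u_2$ in $B_r$.
\end{lemma}
\begin{proof}
By \eqref{size} and \eqref{Kmu} there is $C=C(n,s,p,\Lambda,\bar\lambda)\ge1$ with $u_i\le CT_r$ in $B_{3r}$ and $r^{sp}|G_ru_i|\le(CT_r)^{p-1}$ in $B_{2r}$. By \eqref{trunc}, Proposition~\ref{comp} applies to the rescalings of $u_i\chi_{B_{3r}}/(CT_r)$, with $C^{1-p}\theta$ in place of $\theta$. It suffices to take $\eps_2=\eps_0C^{1-p}$.
\end{proof}

Next we show that a fixed part of $T_r$ comes from outside $B_{3r}$.

\begin{lemma}\label{mass}
Let $r\le1/6$, $k=\sup_{B_{3r}}v$ and $A=\Hn\sm B_{3r}$. Then $T_r\le c\,\T(v\chi_A;r)$. If $|B_{3r}\sm\Omega|\ge\kappa|B_{3r}|$, then also $T_r\le c\,\T((v-k)_+;r)$, with $c$ depending in addition on $\kappa$.
\end{lemma}
\begin{proof}
We first check that $\LL v\le0$ in the whole of $B_6$. Let $0\le\psi\in W^{s,p}(\Hn)$ have compact support in $B_6$, and let $\psi_\delta=(\psi-v/\delta)_+$. By \eqref{ideal}, $\psi-\psi_\delta=\min\{\psi,v/\delta\}$ lies in $W_0^{s,p}(\Omega)$. Hence $\E(v,\psi)=\E(v,\psi_\delta)$. If $Dv$ and $D\psi_\delta$ are both positive, then $D\psi_\delta\le D\psi-Dv/\delta$. By symmetry it follows that $J(Dv)D\psi_\delta\le\delta^{p-1}|D\psi|^p$ everywhere. Letting $\delta\to0$ gives $\E(v,\psi)\le0$.

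Let $H=\T((v-k)_+;r)$. By \eqref{sup2}, applied to $v-k$ with $\Omega=\Hn$, we have $v\le k+c_3H$ in $B_{18r}$ for some $c_3=c_3(n,s,p,\Lambda)$. The function $V=k+c_3H-v$ satisfies $\LL V\ge0$ and $V\ge0$ in $B_{18r}$. Moreover $\inf_{B_{3r}}V=c_3H$, $V_+\ge(k-v)_+$ and $V_-\le(v-k)_+$. So \eqref{weakint} with radius $3r$ yields
\begin{equation}\label{vk}
\int|v-k|^{p-1}\dd\mu_r\le cH^{p-1}.
\end{equation}
Clearly $T_r\le c(k+H)$ and $H\le\T(v\chi_A;r)$. Since $\mu_r(A)\ge c^{-1}$ and $k\le|v-k|+v$, \eqref{vk} gives $k\le c\,\T(v\chi_A;r)$. This proves the first claim. Under the density assumption, we restrict the integral in \eqref{vk} to $B_{3r}\sm\Omega$, where $v=0$, and obtain $k\le cH$.
\end{proof}

\begin{lemma}\label{step}
Let $r\le1/6$ and $q=\max\{p-1,1/(p-1)\}$. There is $\eps=\eps(n,s,p,\Lambda)\in(0,1/4]$ with the following property. Let $[a,b]\subset[c_*^{-1},c_*]$ have length $\vartheta>0$, and put $e=(u-bv)_++(av-u)_+$. Suppose that
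\[
e=0\ \text{ in }B_{3r},\qquad\T(e;r)\le\eps\vartheta^qT_r .
\]
Then, in $\Omega\cap B_r$, the quotient $u/v$ takes values in a subinterval of $[a,b]$ of length $\vartheta-\eps\vartheta^q$.

If $p\ge2$ and $|B_{3r}\sm\Omega|\ge\kappa|B_{3r}|$, the same holds with $q=1$ and with $\eps$ depending also on $\kappa$.
\end{lemma}

\begin{proof}
Write $T=T_r$ and $m=\eps\vartheta^q$, with $\eps$ so small that $m\le\vartheta/4$. With $k$ and $A$ as in Lemma~\ref{mass}, define
\[
\Pi=\vartheta v\,\big((v-k)_++\vartheta v\big)^{p-2}\ \text{ if }p\ge2,\qquad\Pi=\vartheta v\,(v+T)^{p-2}\ \text{ if }p<2 .
\]
We claim that
\begin{equation}\label{Pi}
\int_A\Pi\dd\mu_r\ge c^{-1}\vartheta^{q\gamma}T^{p-1}.
\end{equation}
For $p\ge2$ we have $\Pi\ge(\vartheta v)^{p-1}$ and $\Pi\ge\vartheta(v-k)_+^{p-1}$. So the two parts of Lemma~\ref{mass} give \eqref{Pi} for the two values of $q$. For $p<2$ we have $q\gamma=1$. By Lemma~\ref{mass}, for a small fixed $\delta$ the set $A\cap\{v\ge\delta T\}$ carries at least half of $\int_Av^{p-1}\dd\mu_r$. On that set $\Pi\ge c^{-1}\vartheta v^{p-1}$, and \eqref{Pi} follows.

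One of the sets $A\cap\{u\le\frac{a+b}2v\}$ and $A\cap\{u>\frac{a+b}2v\}$ carries at least half of the integral in \eqref{Pi}. Call it $S$. In the first case let $\lambda=b-m$ and $(u_1,u_2)=(u,\lambda v)$. In the second case let $\lambda=a+m$ and $(u_1,u_2)=(\lambda v,u)$. It suffices to prove that $w:=u_1-u_2\le0$ in $B_r$. In both cases
\[
w\le mv+e\ \text{ in }\Hn,\qquad w\le-\vartheta v/4\ \text{ in }S .
\]
In particular $w\le cmT$ in $B_{3r}$ and $\T(w_+;r)\le cmT$.

Fix $\xi\in B_{2r}$ with $w(\xi)>0$, and put $X_i=u_i(\eta)-u_i(\xi)$. Then $X_2-X_1\ge-w(\eta)$, and
\[
(G_ru_2-G_ru_1)(\xi)=\int_A\big[J(u_2(\xi))-J(u_1(\xi))+J(X_2)-J(X_1)\big]K(\xi,\eta)\dd\eta .
\]
By \eqref{J2} and \eqref{size},
\begin{align*}
J(u_2(\xi))-J(u_1(\xi))&\ge-c\,m^\gamma T^{p-1},\\
J(X_2)-J(X_1)&\ge-c\,w_+(\eta)^\gamma\big(T+u(\eta)+v(\eta)\big)^{p-1-\gamma}.
\end{align*}
By H\"older's inequality, the $\mu_r$-integral of the last expression is at least $-cm^\gamma T^{p-1}$.

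For $\eta\in S$ we have more, because $X_2-X_1\ge Y:=\vartheta v(\eta)/4$. One of $X_1,X_2$ equals $X:=\lambda(v(\eta)-v(\xi))$, and $c^{-1}(v(\eta)-k)_+\le|X|\le c(v(\eta)+T)$. The monotonicity of $J$ and \eqref{J1} therefore give
\[
J(X_2)-J(X_1)\ge c^{-1}Y(|X|+Y)^{p-2}\ge c^{-1}\Pi(\eta),
\]
where the middle term is read as $0$ if $Y=0$. Collecting these estimates and using \eqref{Kmu} and \eqref{Pi}, we obtain
\[
(G_ru_2-G_ru_1)(\xi)\ge\big(c^{-1}-c\,\eps^\gamma\big)\vartheta^{q\gamma}M(r).
\]
Also $w_+^\gamma\le c\,\eps^\gamma\vartheta^{q\gamma}T^\gamma$ in $B_{3r}$. For small $\eps$, Lemma~\ref{scaled} applies with $\theta=\vartheta^{q\gamma}/(2c)$ and gives $w\le0$ in $B_r$.
\end{proof}

The next two lemmata show that $\omega$ is small both when $M$ has grown much and when $M$ is almost constant over a long range of radii.

\begin{lemma}\label{grow}
Let $q=\max\{p-1,1/(p-1)\}$. For $r\le1$ we have $\omega(r)\le c\,(1+\log M(r))^{-1/(q+1)}$.
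\end{lemma}
\begin{proof}
Let $\vartheta\le c_*$ be the oscillation of $u/v$ in $\Omega\cap B_r$; we may assume $\vartheta>0$. Put $N=C(c_*/\vartheta)^{q(p-1)}$, with $C\ge6^{Q+sp}$ to be fixed. As long as $N^j\le M(r)$, define $r_j\in[r,1]$ by $M(r_j)=N^j$. Then $r_{j+1}\le r_j/6$.

Suppose that $r_{j+1}$ is defined. Let $a$ and $b$ be the infimum and supremum of $u/v$ in $\Omega\cap B_{r_j}$, so that $b-a\ge\vartheta$. The function $e$ of Lemma~\ref{step} vanishes in $B_{r_j}$ and is at most $c_*(u+v)$. By \eqref{out}, if $C=C(n,s,p,\Lambda)$ is large,
\[
\T(e;r_{j+1})\le cN^{-\frac1{p-1}}T_{r_{j+1}}\le\eps\vartheta^qT_{r_{j+1}} .
\]
So the oscillation drops by at least $\eps\vartheta^q$ from $B_{r_j}$ to $B_{r_{j+1}}$. This can happen at most $c_*/(\eps\vartheta^q)$ times. Hence $1+\log M(r)\le c\,\vartheta^{-q}\log N\le c\,\vartheta^{-q-1}$.
\end{proof}

\begin{lemma}\label{flat}
There is $\beta=\beta(n,s,p)\in(0,1)$ with the following property. If $0<t\le1/6$, $\rho\le1$ and $M(t\rho)\le(1+t)M(\rho)$, then $\omega(t\rho)\le c\,(t^\beta+\varpi(2t))$.
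\end{lemma}
\begin{proof}
Let $r=t\rho$ and $T=T_r$. With $\ell$ as in Lemma~\ref{sup}, put
\[
\delta=t^{\frac1{p(1+\ell)}},\qquad\beta=\frac\gamma{p(1+\ell)},\qquad\sigma=t^\beta+\varpi(2t).
\]
Then $t\le\delta^\gamma\le\sigma$. Since $\omega$ is bounded, we may assume that $\sigma$ is small. By \eqref{in},
\begin{equation}\label{little}
\int_{B_\rho}(u+v)^{p-1}\dd\mu_r\le c\,t\,T^{p-1}.
\end{equation}
With \eqref{size} this gives $\fint_{B_{6r}}v^p\le ctT^p$. So \eqref{sup1} with radius $3r$ and \eqref{cstar} yield
\begin{equation}\label{tiny}
u+v\le c\,\delta T\quad\text{in }B_{3r}.
\end{equation}
Put $A_u=\int_{\Hn\sm B_\rho}u(\eta)^{p-1}K(0,\eta)\dd\eta$, and define $A_v$ likewise. By \eqref{size} and \eqref{little}, both numbers are comparable to $M(r)$. We claim that
\begin{equation}\label{const}
|G_ru-A_u|+|G_rv-A_v|\le c\,\sigma M(r)\quad\text{in }B_{2r}.
\end{equation}
Indeed, by \eqref{J2} and \eqref{tiny}, replacing the bracket in the definition of $G_ru$ by $u(\eta)^{p-1}$ costs at most $c\delta^\gamma M(r)$. By \eqref{little}, dropping the region $B_\rho\sm B_{3r}$ costs at most $ctM(r)$. Replacing $K(\xi,\eta)$ by $K(0,\eta)$ outside $B_\rho$ costs at most $c\,\varpi(2t)M(r)$. The same applies to $v$.

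Let $L$ be a large constant, assume $L\sigma\le1/2$, and define $\lambda_\pm^{p-1}=(1\pm L\sigma)A_u/A_v$. These numbers are bounded independently of $L$. Since $G_r(\lambda v)=\lambda^{p-1}G_rv$, \eqref{const} shows that both $G_r(\lambda_+v)-G_ru$ and $G_ru-G_r(\lambda_-v)$ are at least $(c^{-1}L-c)\sigma M(r)$ in $B_{2r}$. By \eqref{tiny}, $|u-\lambda_\pm v|^\gamma\le c\sigma T^\gamma$ in $B_{3r}$. If $L=L(n,s,p,\Lambda)$ is large enough, Lemma~\ref{scaled} gives $\lambda_-v\le u\le\lambda_+v$ in $B_r$. Hence $\omega(r)\le\lambda_+/\lambda_--1\le c\sigma$.
\end{proof}

\subsection{Proofs of Theorem~\ref{quot} and Corollary~\ref{liou}}

\begin{proof}[Proof of Theorem~\ref{quot}]
(a) Let $j_*=\lceil t^{-2}\rceil$. Since $j_*\le2t^{-2}$ and $\log(1/t)\le1/(2t)$, we have $t^{j_*}\ge e^{-1/t^3}\ge r$. Suppose that $M(t^{j+1})\le(1+t)M(t^j)$ for some $0\le j<j_*$. Then the claim follows from Lemma~\ref{flat}, because $\omega$ is nondecreasing. Otherwise $\log M(r)\ge j_*\log(1+t)\ge1/(2t)$, and the claim follows from Lemma~\ref{grow}.

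\smallskip
(b) From now on the constants may depend on $\kappa$. Let $\rho\le1$ and $B_{\kappa\rho}(\xi_1)\subset\Omega\cap B_\rho$. By \eqref{weakint},
\[
v\ge c^{-1}\T(v;\xi_1,\kappa\rho/6)\ge c^{-1}T_\rho\quad\text{in }B_{\kappa\rho/6}(\xi_1).
\]
So \eqref{in} gives
\begin{equation}\label{geom}
M(\rho/2)\ge(1+c^{-1})M(\rho)\qquad\text{for all }\rho\le1 .
\end{equation}
Hence $1+\log M(r)\ge c^{-1}\log(6/r)$, and Lemma~\ref{grow} gives the claim.

\smallskip
(c) Let $\eps$ be the constant of Lemma~\ref{step} for $q=1$, and let $N\ge2^p$ be fixed below. By \eqref{geom} there is $t\in(0,1/6]$, depending only on $N$, $\kappa$ and $n,s,p,\Lambda$, such that the radii $r_j=t^j$ satisfy $M(r_{j+1})\ge NM(r_j)$. We construct nested intervals $[a_j,b_j]$ of length $\vartheta_j=(1-\eps)^j\vartheta_0$ such that $a_jv\le u\le b_jv$ in $B_{r_j}$. We start with $[a_0,b_0]=[c_*^{-1},c_*]$.

Suppose that the intervals are constructed up to the index $j$, and let $e=(u-b_jv)_++(a_jv-u)_+$. Then $e=0$ in $B_{r_j}$. For $1\le i\le j$ we have $e\le\vartheta_{i-1}v\le2\vartheta_iv$ in $B_{r_{i-1}}\sm B_{r_i}$. Outside $B_1$ we have $e\le c\,\vartheta_0(u+v)$. By \eqref{out} and $\vartheta_i\le2^{j-i}\vartheta_j$,
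\[
\T(e;r_{j+1})^{p-1}\le c\sum_{i=0}^j\vartheta_i^{p-1}N^{i-j-1}\,T_{r_{j+1}}^{p-1}\le\frac cN\big(\vartheta_jT_{r_{j+1}}\big)^{p-1},
\]
with $c$ independent of $N$. We fix $N$ so that $c/N\le\eps^{p-1}$. Lemma~\ref{step} at the radius $r_{j+1}$ then provides $[a_{j+1},b_{j+1}]$. Thus $\omega(t^j)\le c(1-\eps)^j$ for all $j$, and the claim follows with $\alpha=\log(1-\eps)/\log t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{liou}]
Both functions vanish almost everywhere outside $\Omega$, so $\Omega\neq\emptyset$. Fix $\xi_0\in\Omega$ and $r>0$. Without the normalization, Lemma~\ref{grow} reads
\[
\omega(r)\le c\Big(1+\log\frac{M(r)}{M(R/6)}\Big)^{-1/(q+1)}\qquad\text{for all }R\ge6r .
\]
By dominated convergence, $M(R/6)\to0$ as $R\to\infty$. Hence $\omega(r)=0$ for every $r$, and $u/v$ is constant in $\Omega$.
\end{proof}

\end{document}
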